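\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\ueq}{=^{?}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Oh}{\mathcal{O}}

\title{On Unification Modulo One-Sided Distributivity:\\
Polynomial Time with Two Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marshall, Meadows and Narendran proved that elementary unifiability modulo
one-sided distributivity can be decided in polynomial time. Their algorithm
saturates a graph with eleven inference rules. We give a short proof that uses
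two rules, one eliminating a variable and one splitting a variable into a sum,
followed by a single occur-check. The rules are bounded by counting equations.
The only result we assume is the polynomial equality test for compressed
strings, which the earlier proof also assumes. The new algorithm has a smaller
time bound and returns a compressed most general unifier. As a consequence,
asymmetric unifiability for this theory is also decidable in polynomial time.
\end{abstract}

\section{Introduction}

Operators that distribute over another operator on one side are common in
cryptographic protocols, and their symbolic analysis leads to unification
modulo the axiom
\[ X \times (Y+Z) = X \times Y + X \times Z. \tag{$D$} \]
Tid\'en and Arnborg~\cite{TA} gave an algorithm for the \emph{elementary}
problem, in which terms are built from $+$, $\times$ and variables. Narendran,
Marshall and Mahapatra~\cite{NMM} showed that it can take exponentially many
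steps, and that most general unifiers can be exponentially large. The decision
problem is nevertheless solvable in polynomial time. This is the main theorem
of Marshall, Meadows and Narendran~\cite{MMN}, with a preliminary version
in~\cite{MN}. For $n$ equations in standard form their bound is
$\Oh(n^4 P_{slp}(n^4))$, where $P_{slp}(m)$ bounds the cost of an operation on
straight-line programs of size $m$. We know of no other proof.

In this paper we reprove the theorem, with the bound $\Oh(n^2 P_{slp}(n^2))$.
The simplification comes from the choice of equations. We let \emph{every}
variable of an equation, on either side, carry a word of left factors. Such
equations keep their form under the substitutions that the algorithm has to
make. Ordinary variable elimination, as in syntactic
unification~\cite{MM}, can then replace graph saturation, and an equation that
has been treated is gone.

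Several ingredients are borrowed. Splitting a variable into a sum is due
to~\cite{TA}. Iterated products were treated as words by
Schmidt-Schau\ss~\cite{SS}. Compressing these words, splitting from the top
down, and restarting when two left factors are forced to be equal are all ideas
of~\cite{MN,MMN}. The two operations on compressed words that we need are
known~\cite{LSV,GGS}, and we include their proofs.

\section{Paper Outline}

\begin{itemize}
\item Section~\ref{prelim} describes the free algebra of the theory and states
the one result that we assume.
\item Section~\ref{general} presents the algorithm and proves the main result
(Theorems~\ref{correct} and~\ref{time}).
\item Section~\ref{asym} applies it to asymmetric unification. The main result
does not depend on that section.
\end{itemize}

\section{Preliminaries and General Results}\label{prelim}

A system $S$ is in \emph{standard form} if each of its equations is
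$X \ueq Y$, $X \ueq T \times Y$ or $X \ueq Y+Z$, where the variables need not
be distinct. Naming subterms by new variables brings any elementary problem
into this form, with linearly many equations. The variables $T$ that occur as
left factors are the \emph{labels} of $S$.

A \emph{sum} is a term with top symbol $+$. The \emph{summands} of $s+t$ are
those of $s$ followed by those of $t$, and a term that is not a sum is its own
only summand. Let $\lambda(t)$ be the number of summands of $t$. Let $\NF$ be
the set of terms with no subterm of the form $a \times (s+t)$. For
$a,t \in \NF$, define $a \otimes t \in \NF$ by replacing each summand $r$ of
$t$ with $a \times r$.

By construction $(\NF,+,\otimes)$ satisfies $(D)$, and
$a \otimes t =_D a \times t$. Let $t\nf$ be the value of a term $t$ in this
algebra when each variable stands for itself. Then $s =_D t$ implies
$s\nf = t\nf$, and $t =_D t\nf$ by induction on $t$. So $\NF$ is the algebra of
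terms modulo $(D)$. Unifiers therefore correspond to \emph{solutions}, that is,
assignments $\theta$ of elements of $\NF$ to the variables under which every
equation holds, $\times$ being read as $\otimes$. We write $\theta(t)$ for the
value of $t$.

\begin{lemma}\label{algebra}
Let $a,b,s,t \in \NF$.
\begin{enumerate}
\item $\lambda(a \otimes t) = \lambda(t)$. In particular, $a \otimes t$ is a
sum if and only if $t$ is.
\item If $a \otimes s = b \otimes t$, then $a=b$ and $s=t$.
\item $a \otimes t$ has more symbols than $a$ and more symbols than $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The summands of $a \otimes t$ are the terms $a \times r$, at the positions of
the summands $r$ of $t$. This gives (1) and (3). It also gives (2), since $a$
is the left factor of every summand, and deleting these left factors recovers
$t$.
\end{proof}

\begin{definition}
A \emph{straight-line program} (SLP) is an acyclic grammar in which each
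nonterminal $A$ has exactly one production, either $A \to T$ with $T$ a letter
or $A \to BC$ with $B,C$ nonterminals. Its \emph{size} is the number of
productions. The \emph{depth} of $A$ is $0$ in the first case, and one more
than the larger depth of $B$ and $C$ in the second.
\end{definition}

A nonterminal of depth $d$ generates one word, of length at most $2^d$. We
store this length, in binary, with the nonterminal.

\begin{theorem}[Plandowski~\cite{Pl}]\label{equality}
There is a deterministic polynomial-time algorithm that, given an SLP and two
of its nonterminals, decides whether they generate the same word.
\end{theorem}

Let $P_{slp}(m) \ge m$ be a polynomial bounding the time of such an
\emph{equality test} on an SLP of size at most $m$.

\section{General Algorithm}\label{general}

Throughout this section $S$ consists of $n \ge 1$ equations in standard form.
We first describe the algorithm on ordinary words. Compression matters only
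for its running time.

\subsection{Data Structures}

For a word $u = T_1 \cdots T_k$ of labels and a variable $X$, write
\[ uX \;=\; T_1 \times (T_2 \times \cdots (T_k \times X) \cdots ), \]
so that $\varepsilon X = X$ for the empty word $\varepsilon$.

\begin{definition}
A \emph{link} is an equation $uX \ueq vY$, and a \emph{fork} is an equation
$uX \ueq vY + wZ$. The words $u,v,w$ are the \emph{coefficients} and the
variables $X,Y,Z$ are the \emph{bases}. In a fork, $X$ is the \emph{left} base
and $Y,Z$ are the \emph{right} bases.
\end{definition}

Every equation of $S$ is a link or a fork. The algorithm keeps a list $P$ of
pending links and forks, and a list $Q$ of \emph{definitions} $X \ueq t$. The
\emph{graph of $Q$} has, for each such definition, an edge from $X$ to every
variable of $t$, labels included.

A variable may occur both as a base and inside a coefficient. We substitute
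only for its occurrences as a base, so coefficients always remain words of
labels of $S$.

\subsection{Algorithm Presentation}

\begin{algo}\label{alg}
(Input: a system $S$ in standard form.)
\begin{description}
\item[(1: Start a pass)] Set $P := S$ and $Q := \emptyset$.

\item[(2: Solve)] While $P$ is not empty, apply \textsc{Eliminate} if $P$
contains a link, and \textsc{Split} otherwise.

\smallskip
\textsc{Eliminate.} Remove a link from $P$ and write it as $uX \ueq vY$ with
$|u| \le |v|$.
\begin{itemize}
\item[(a)] If $u$ is not a prefix of $v$, find labels $T \ne T'$ standing at
the same position in $u$ and $v$. Replace $T'$ by $T$ throughout $S$ and
\emph{restart} at Step~1.
\item[(b)] If $v = uw$ and $X = Y$, \emph{fail} unless $w = \varepsilon$.
\item[(c)] If $v = uw$ and $X \ne Y$, add $X \ueq wY$ to $Q$. Wherever $X$ is a
base in $P$, with coefficient $z$ say, replace $zX$ by $(zw)Y$.
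\end{itemize}

\textsc{Split.} Choose a variable $X$ that is a left base but not a right base
in $P$, and \emph{fail} if there is none. Add $X \ueq X_1 + X_2$ to $Q$, with
$X_1,X_2$ fresh. Replace every fork $uX \ueq vY + wZ$ of $P$ with left base $X$
by the two links
\[ uX_1 \ueq vY, \qquad uX_2 \ueq wZ. \]

\item[(3: Occur-check)] \emph{Accept} if the graph of $Q$ is acyclic, and
\emph{fail} otherwise.
\end{description}
\end{algo}

\begin{example}
Let $S = \{X \ueq T \times Y,\ Z \ueq T' \times W,\ X \ueq Z + W\}$.
Eliminating $X$ and $Z$ leaves the fork $TY \ueq T'W + W$. Splitting $Y$ gives
the links $TY_1 \ueq T'W$ and $TY_2 \ueq W$, and the first of them causes a
restart with $T'$ replaced by $T$. The second pass accepts, with definitions
\[ X \ueq TY,\quad Z \ueq TW,\quad Y \ueq Y_1+Y_2,\quad Y_1 \ueq W,\quad
W \ueq TY_2 . \]
\end{example}

\begin{lemma}\label{count}
Algorithm~\ref{alg} makes at most $n$ passes, each with at most $3n$ rule
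applications.
\end{lemma}
\begin{proof}
There are at most $n$ labels, and each restart merges two of them. Within a
pass, give each link of $P$ weight $1$ and each fork weight $3$. The total
weight starts at $3n$ or less. \textsc{Eliminate} removes a link, and
\textsc{Split} replaces one or more forks by two links each. So every
application that does not end the pass lowers the weight.
\end{proof}

\subsection{SLP Operations}

The following facts are standard; see~\cite{LSV} for the first and~\cite{GGS}
for the second.

\begin{lemma}\label{slp}
Let $u$ and $v$, with $|u| \le |v|$, be generated by nonterminals of depth at
most $d$ in an SLP of size $m$.
\begin{enumerate}
\item For any nonempty prefix or suffix of $v$, we can obtain a nonterminal of
depth at most $d$ that generates it by adding at most $d$ productions.
\item One equality test decides whether $u$ is a prefix of $v$. If it is not,
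at most $d$ further tests find different letters at the same position in $u$
and $v$. All these tests are on SLPs of size at most $m+2d$.
\end{enumerate}
Part~(1) takes $\Oh(d+1)$ operations on lengths and pointers, and part~(2)
takes that many per test.
\end{lemma}
\begin{proof}
(1) By symmetry consider a suffix, and let $A$ generate $v$. If the suffix is
$v$, take $A$. Otherwise the production of $A$ is $A \to BC$. If the suffix
lies within the word of $C$, recurse on $C$. If not, recurse on $B$ to obtain a
nonterminal $B'$ for the part that lies within the word of $B$, and add
$A' \to B'C$. Both bounds follow by induction on $d$.

(2) Using (1), compare $u$ with the prefix of $v$ of length $|u|$. If they
differ, use binary search to find the least $j \le |u| \le 2^d$ for which the
prefixes of length $j$ differ, discarding the added productions after each
test. Read the $j$th letters by descending through the grammar.
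\end{proof}

\subsection{Correctness}

\begin{lemma}\label{invariant}
The following hold at the start of a pass and after every rule application
that neither fails nor restarts.
\begin{itemize}
\item[(I)] The solutions of $S$ are exactly the assignments to $\Var(S)$ that
extend to solutions of $P \cup Q$.
\item[(II)] No variable is defined twice in $Q$, and no defined variable is a
base in $P$.
\end{itemize}
If a rule fails, $S$ has no solution. If a rule restarts, every solution
$\theta$ of $S$ satisfies $\theta(T) = \theta(T')$.
\end{lemma}
\begin{proof}
Both statements hold at Step~1. A rule defines only a current base $X$, it
removes all occurrences of $X$ as a base, and any new bases are fresh. This
preserves (II). For the remaining claims we consider each rule, assuming (I)
before it is applied.

\textsc{Eliminate.} Write $v = v'w$ with $|v'| = |u|$. By $|u|$ uses of
Lemma~\ref{algebra}(2), an assignment solves $uX \ueq vY$ if and only if it
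solves $X \ueq wY$ and gives equal values to corresponding letters of $u$ and
$v'$. In case~(a), every solution thus has $\theta(T) = \theta(T')$. In the
other cases $u = v'$, so the link is equivalent to $X \ueq wY$. In case~(b)
this equation is trivial if $w = \varepsilon$, and unsolvable otherwise by
Lemma~\ref{algebra}(3). In case~(c) we keep it and use it to replace equals by
equals, which preserves the solutions.

\textsc{Split.} Here $P$ consists of forks. Let $\theta$ solve $P \cup Q$. By
Lemma~\ref{algebra}(1), each fork $uX \ueq vY + wZ$ gives
\[ \lambda(\theta(X)) = \lambda(\theta(Y)) + \lambda(\theta(Z)). \]
Among all bases, one whose value has the most summands therefore cannot be a
right base. So the rule does not fail when a solution exists. The same
identity shows that $\theta(X)$ is a sum for whichever $X$ is chosen, so we can
give $X_1$ and $X_2$ values that satisfy $X \ueq X_1+X_2$. Under any assignment
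satisfying this definition, $uX$ has the same value as $uX_1 + uX_2$. Two sums
in $\NF$ are equal exactly when their corresponding arguments are, so each
replaced fork holds if and only if its two links do. This preserves (I).
\end{proof}

\begin{lemma}\label{occur}
At Step~3, $Q$ has a solution if and only if its graph is acyclic.
\end{lemma}
\begin{proof}
If the graph is acyclic, map each undefined variable to itself and evaluate
the definitions from the sinks upwards. Since no variable is defined twice,
this is a solution.

Conversely, suppose that $\theta$ is a solution and that the graph has a cycle.
By Lemma~\ref{algebra}(3), the number of symbols in the value of a variable
never increases along an edge, and it decreases unless the edge comes from a
definition $X \ueq Y$ between two variables. So all definitions on the cycle
have this form. Let $X \ueq Y$ be the one added last. It was added in case~(c),
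so $Y \ne X$, and $Y$ was then a base in $P$. But the definition of $Y$ is also
on the cycle and was added earlier, which contradicts (II).
\end{proof}

When the algorithm accepts, let $Q^*$ be the final $Q$ together with one
definition $T' \ueq T$ for each restart.

\begin{theorem}\label{correct}
Algorithm~\ref{alg} accepts if and only if its input is unifiable modulo $(D)$.
In that case, unfolding the definitions in $Q^*$ gives a most general unifier.
\end{theorem}
\begin{proof}
The algorithm terminates by Lemma~\ref{count}. By Lemma~\ref{invariant},
restarts preserve solvability and failures in Step~2 are correct. At Step~3 the
list $P$ is empty, so the answer is correct by (I) and Lemma~\ref{occur}.

By Lemma~\ref{invariant}, the solutions of the input are the restrictions of
the solutions of $Q^*$. A replaced label $T'$ never occurs again, so $Q^*$ is
still acyclic and defines no variable twice. Unfolding it thus gives a unifier
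$\mu$. Every solution $\theta$ of $Q^*$ satisfies $\theta(\mu(X)) = \theta(X)$
for all $X$, so $\mu$ is most general on the input variables.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{time}
Algorithm~\ref{alg} can be implemented to run in time
$\Oh(n^2 P_{slp}(n^2))$, with the coefficients of $Q^*$ given by an SLP of size
$\Oh(n^2)$. In particular, elementary unifiability modulo one-sided
distributivity is decidable in deterministic polynomial time.
\end{theorem}
\begin{proof}
In each pass we keep one SLP, which starts with a production for each label.
Every nonempty coefficient is stored as one of its nonterminals. The list $P$
never has more than $2n$ equations.

Only case~(c) of \textsc{Eliminate} creates coefficients. It takes one suffix
$w$, by Lemma~\ref{slp}(1), and then forms $\Oh(n)$ words $zw$, each from an
old coefficient $z$ and with at most one new production. The maximum depth thus
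grows by at most $1$, and by Lemma~\ref{count} it never exceeds $3n$. It
follows that each rule application adds $\Oh(n)$ productions, that the SLP
always has size $\Oh(n^2)$, and that all lengths have $\Oh(n)$ bits.

A pass makes at most $3n$ prefix checks and at most one search for a mismatch.
By Lemma~\ref{slp}, it needs $\Oh(n)$ equality tests on SLPs of size $\Oh(n^2)$
and $\Oh(n^2)$ other operations, each taking time $\Oh(n)$.

For Step~3, take the variables and the nonterminals as vertices. Join each
defined variable to the bases and the nonterminal, if any, on the right side of
its definition. Join each nonterminal to the symbols on the right side of its
production. This directed graph has size $\Oh(n^2)$, and since the SLP is
acyclic, it has a cycle exactly when the graph of $Q$ does.

The at most $n$ passes therefore take time $\Oh(n^2 P_{slp}(n^2) + n^4)$, and
$P_{slp}(n^2) \ge n^2$.
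\end{proof}

\section{On Asymmetric Unification}\label{asym}

An \emph{asymmetric unifier}~\cite{EEK} of
$\{s_1 =^{\downarrow} t_1, \ldots, s_k =^{\downarrow} t_k\}$, for $(D)$
oriented from left to right, is a unifier $\delta$ of the equations
$s_i \ueq t_i$ such that each syntactic instance $(t_i\nf)\delta$ lies in
$\NF$. An algorithm with exponential worst case is given in~\cite{MMN}, where
the existence of a polynomial decision procedure is left open. That paper also
remarks that one could start from the ordinary unifier. We do so here.

\begin{theorem}
Elementary asymmetric unifiability modulo one-sided distributivity is decidable
in polynomial time.
\end{theorem}
\begin{proof}
An asymmetric unifier maps the variables of each $t_i\nf$ into $\NF$, and its
other values may be normalized. So we consider only substitutions $\delta$ with
values in $\NF$. Call a variable $X$ \emph{guarded} if some $t_i\nf$ has a
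subterm $a \times X$. All the terms $(t_i\nf)\delta$ lie in $\NF$ exactly when
$\delta$ maps no guarded variable to a sum. By induction on terms, $X$ is
guarded if and only if some $t_i$ has a subterm $b \times s$ with $X$ a summand
of $s$. So the guarded variables can be listed without normalizing.

Run Algorithm~\ref{alg} on the standard form of the equations $s_i \ueq t_i$,
and reject if it fails. Otherwise, starting from each guarded variable, follow
the definitions $X \ueq wY$ of $Q^*$ from $X$ to $Y$ for as long as possible.
By Lemma~\ref{algebra}(1), in any solution the values along such a path are all
sums or all non-sums. If some path ends at a variable defined as a sum, there
is no asymmetric unifier. If all paths end at undefined variables, then the
solution that maps every undefined variable to itself is an asymmetric unifier.
\end{proof}

\section{Conclusions}

\begin{enumerate}
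\item The main theorem of~\cite{MMN} follows from two rules and an occur-check.
The propagation graph, its ordered equivalence classes and the rules for
merging paths are not needed, and no result of~\cite{TA} is assumed. The
bounds on classes, sinks, new edges and new variables are replaced by the
weight argument of Lemma~\ref{count}.
\item The single homomorphism case of~\cite{MMN} needs no separate algorithm.
With one label, a coefficient is determined by its length, so
Algorithm~\ref{alg} makes one pass and needs no equality tests.
\item Asymmetric unifiability can be read from the same compressed solved form
in polynomial time.
\end{enumerate}

\end{document}
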